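\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eo}{\dashrightarrow}
\newcommand{\EV}{\ensuremath{\mathrm{LTL}_{\mathrm{Ev}}}}
\newcommand{\LP}{\ensuremath{\mathrm{LTL}_{\mathrm{Poms}}}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\pre}{\operatorname{pred}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\Pend}{\operatorname{Pend}}

\title{Kamp Theorem for Pomsets without Sub-Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The executions of Higher Dimensional Automata are interval pomsets.
Clement, Erlich and Ledent extended Kamp's theorem to finite pomsets of bounded dimension.
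Their temporal logic is evaluated at pairs of events, called sub-events, because the logic on single events that they considered is weaker than First Order (FO) logic.
We show that sub-events are not needed.
We define a pure future temporal logic, evaluated at single events, with one finite set of modalities that is as expressive as FO in every bounded dimension.
The result also holds for infinite pomsets.
Finally, we show that no logic with finitely many FO-definable modalities can dispense with the bound on the dimension, even if it is evaluated at tuples of events.
\end{abstract}

\section{Introduction}

\subparagraph*{Context.}
Kamp's theorem~\cite{Kamp,GPSS} replaces first-order quantification over a word by finitely many modalities, each of which keeps track of a single position.
For Higher Dimensional Automata (HDA)~\cite{Pratt}, the role of words is played by interval pomsets~\cite{FJSZ}.
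Their events have a duration and may overlap, and overlapping events are ranked from top to bottom by an \emph{event order}.
The \emph{dimension} of a pomset is the largest number of events that run together.

Clement, Erlich and Ledent~\cite{CEL} proved that their logic \LP{} is equivalent to First Order (FO) logic on finite pomsets of bounded dimension.
This logic has finitely many modalities, which are the same in all dimensions and do not move back in time.
Unlike Kamp's logic, however, it keeps track of two things: an event, and a second event that marks an instant during the first.
Such a pair is a \emph{sub-event}, and one event can have arbitrarily many sub-events.
To justify this choice, they show that a natural logic on single events, EPTL, is too weak~\cite[Appendix~A]{CEL}.
This leaves open whether some other logic on events would do.

\subparagraph*{Contributions: LTL on events.}
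We define a logic \EV{} that is evaluated at single events and retains the other features of \LP{}.
Its modalities are finite in number and independent of the dimension.
It is pure future: the truth of a formula at an event depends only on the execution from the start of that event onwards (Proposition~\ref{prop:pure}).
Our main result is that \EV{} is equivalent to FO in every bounded dimension, on finite and infinite pomsets (Theorem~\ref{thm:main}).

The difficulty is to use the same modalities for every dimension~$k$.
If atomic formulas could depend on~$k$, they could simply tell each event its place among the running events.
\LP{} finds this place by walking through those events while remembering the current instant.
A logic on events forgets the instant as soon as it moves.
We avoid computing the place locally.
We attach six times, called \emph{deadlines}, to each event, and sort all deadlines into $3k+1$ monotone layers.
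The modalities then mark where the layers interleave, and we show that the pomset is FO-definable in the resulting word (Theorem~\ref{thm:words}).
Figure~\ref{fig:plan} summarises the argument.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners,minimum height=6mm},>=latex]
\node[box] (A) at (0,0) {FO for pomsets};
\node[box] (B) at (7,0) {FO for marked words};
\node[box] (C) at (7,-1.5) {LTL for marked words};
\node[box] (D) at (0,-1.5) {\EV};
\draw[->] (A) -- node[above] {Theorem~\ref{thm:words}} (B);
\draw[->] (B) -- node[right] {Kamp's theorem} (C);
\draw[->] (C) -- node[below] {Proposition~\ref{prop:marks}} (D);
\draw[->] (D) -- node[left] {Proposition~\ref{prop:fo}} (A);
\end{tikzpicture}
\caption{The translations behind Theorem~\ref{thm:main}.}
\label{fig:plan}
\end{figure}

We also rule out two further strengthenings.
A logic on events must be able to see the events that are already running (Proposition~\ref{prop:older}).
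Moreover, for classes of finite pomsets without interfaces that are closed under sub-pomsets and subsumption, a Kamp theorem exists if and only if the dimension is bounded (Theorem~\ref{thm:range}).

\subparagraph*{Relationship with Mazurkiewicz traces.}
Diekert and Gastin~\cite{DG06} proved that a pure future logic on events is expressively complete for traces, and Theorem~\ref{thm:main} is the counterpart of their result for HDA.
In a trace, concurrent events have different labels, so a formula can address them by name.
Here all events may have the same label, and our proof does not go through traces.

\subparagraph*{Other related work.}
In bounded dimension, HDA languages have been characterised by monadic second-order logic~\cite{ABFF}, and the FO-definable ones by aperiodic categories~\cite{ELZ}.
Temporal logics evaluated at tuples were studied by Gabbay~\cite{Gabbay}.
Passing from tuples to points is not possible in general~\cite{Hodkinson}, and counting inside a window is a known obstacle for finite sets of modalities~\cite{HR}.
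Our layers come from the classical way of splitting nested intervals into queues~\cite{HeathR}.
From~\cite{CEL} we take the overall plan of reducing to Kamp's theorem on words, as well as the use of a counter-free automaton.
Theorem~\ref{thm:range} rests on Rossman's lower bound for cliques~\cite{Rossman}.

\subparagraph*{Plan of the paper.}
Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:words} encodes pomsets as marked words.
We introduce \EV{} in Section~\ref{sec:logic} and prove the main theorem in Section~\ref{sec:expr}.
The negative results are in Appendix~\ref{app:limits}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interval pomsets with interfaces}

Fix a finite alphabet $\Sigma$.
In a partial order, let $\pre(x)=\{z\mid z<x\}$ and $\suc(x)=\{z\mid x<z\}$.
The sets $\pre(x)$ form a chain under inclusion if and only if the sets $\suc(x)$ do, since both conditions exclude the order $2+2$.
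The order is then an \emph{interval order}.

\begin{definition}[Pomset]
A \emph{pomset} is a non-empty, finite or countable set $P$ of events, with a labelling $\lambda\colon P\to\Sigma$, a strict interval order $<$ (\emph{precedence}), an acyclic relation $\eo$ (\emph{event order}), and sets $S_P$ of minimal and $T_P$ of maximal events (\emph{interfaces}).
Any two events satisfy exactly one of
\[ x=y,\qquad x<y,\qquad y<x,\qquad x\eo y,\qquad y\eo x. \]
All antichains of $<$ and all sets $\pre(x)$ are required to be finite.
\end{definition}

The finite pomsets are the non-empty pomsets of~\cite{CEL}.
If $x\eo y$, we say that $x$ is \emph{above} $y$ and that the two are \emph{concurrent}.
Every antichain is linearly ordered by $\eo$.
The \emph{dimension} is the supremum of the sizes of antichains.

\subsection{The timeline of a pomset}\label{sec:time}

Give each event $x$ two endpoints, a start $s(x)$ and an end $e(x)$, and order them as follows:
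\begin{itemize}
\item $s(x)<s(y)$ if $\pre(x)\subsetneq\pre(y)$, or these sets are equal and $x\eo y$;
\item $e(x)<e(y)$ if $\suc(x)\supsetneq\suc(y)$, or these sets are equal and $x\eo y$;
\item $e(x)<s(y)$ if $x<y$, and $s(y)<e(x)$ otherwise.
\end{itemize}
The first two clauses define linear orders.
The relation $x<y$ is preserved when $x$ is replaced by an event that ends earlier, or $y$ by one that starts later.
Hence the three clauses together define a linear order, the \emph{timeline}.
For a finite pomset, it is a decomposition in which events start and terminate one at a time.

An event $x$ \emph{runs} at time $\tau$ if $s(x)\le\tau\le e(x)$.
The events running at a given time form an antichain.
So every start has finitely many endpoints before it, and we number the endpoints $1,2,\dots$ in order.
In an infinite pomset, the ends of the finitely many maximal events receive the numbers $\omega,\omega+1,\dots$

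We write $x\prec y$, and call $x$ \emph{older} and $y$ \emph{younger}, if $s(x)<s(y)$.
This order is finite or of type~$\omega$.
Its first element is the topmost minimal event, the \emph{source} of~\cite{CEL}.
If $x$ runs at time $\tau$, its \emph{upper} and \emph{lower neighbours} at $\tau$ are the events directly above and below it among those running at $\tau$, when they exist.

\subsection{First Order and temporal logics}

FO formulas quantify over events.
They use equality, the relations $<$ and $\eo$, and unary predicates for the labels and the interfaces.

In a \emph{finite temporal logic of arity $m$}, formulas are evaluated at $m$-tuples of events.
They are built from Boolean connectives and finitely many modalities, atomic formulas being modalities without arguments.
Each modality is defined by an FO formula with an extra $m$-ary predicate for each argument.
A pomset satisfies a formula if the formula holds at an initial tuple, selected by a fixed FO formula.
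The logic is \emph{event-based} if $m=1$ and the initial event is the source.
It is \emph{expressively complete} on a class if every FO sentence is equivalent on that class to one of its formulas.
The logic \LP{} has arity~$2$.

We need two facts about words.

\begin{theorem}[\cite{Kamp,GPSS}, see also \cite{DG08}]\label{thm:kamp}
Over non-empty finite words and $\omega$-words, every FO sentence is equivalent, at the first position, to a temporal formula using only strict Until.
Every FO formula with one free variable is equivalent to a temporal formula using strict Until and strict Since.
Both translations are effective.
\end{theorem}

\begin{lemma}[Bounded counters]\label{lem:counter}
For sets $X,Y$ of positions of a word, let $X(r)$ and $Y(r)$ be their numbers of elements up to and including position $r$.
For all integers $K$ and $c$, there is an FO formula that expresses $X(r)-Y(r)=c$ on every word in which $|X(r')-Y(r')|\le K$ for all $r'$.
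\end{lemma}

This lemma is standard. Its proof is recalled in Appendix~\ref{app:proofs}.

\section{First Order logic over pomsets and marked words}\label{sec:words}

We encode a pomset by a word with one position per event, and show that FO can decode it.
The letters are chosen so that a fixed set of future modalities can compute them.

\subsection{Deadlines and ports}

\begin{definition}[Deadlines]
An event $x$ has six \emph{deadlines}:
\begin{itemize}
\item $d_1(x)=s(x)$ and $d_2(x)=e(x)$;
\item $d_3(x)$ and $d_4(x)$, the ends of its upper and lower neighbours at time $s(x)$;
\item $d_5(x)$ and $d_6(x)$, the ends of its upper and lower neighbours at time $e(x)$.
\end{itemize}
A missing neighbour is replaced by $x$ itself.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1]
\draw[fill=black!10] (4,1.4) rectangle (5,1.85); \node at (4.5,1.62) {$z$};
\draw[fill=black!10] (1,0.8) rectangle (6,1.25); \node at (3.5,1.02) {$x$};
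\draw[fill=black!10] (2,0.2) rectangle (3,0.65); \node at (2.5,0.42) {$y$};
\draw[->] (0.6,0) -- (6.5,0);
\foreach \t in {1,...,6} \node[below] at (\t,0) {\small $\t$};
\node[right] at (7,1.62) {$(4,5,5,6,5,6)$};
\node[right] at (7,1.02) {$(1,6,6,6,6,6)$};
\node[right] at (7,0.42) {$(2,3,6,3,6,3)$};
\end{tikzpicture}
\caption{The timeline and the deadlines of the pomset with $y<z$ and $z\eo x\eo y$.}
\end{figure}

A \emph{port} of $x$ is a pair $p=(x,i)$ with $1\le i\le6$.
Its deadline $d(p)=d_i(x)$ is always at least $s(x)$.
Ports carry two well-orders:
\begin{align*}
(x,i)\prec(y,j) &\quad\text{if $x\prec y$, or $x=y$ and $i<j$;}\\
p\lhd q &\quad\text{if $d(p)<d(q)$, or $d(p)=d(q)$ and $p\prec q$.}
\end{align*}
The next lemma is a routine verification, given in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:fo3}
The relations $x\prec y$, $d_i(x)<d_j(y)$ and $d_i(x)=d_j(y)$ are definable, over all pomsets, by FO formulas with three variables.
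\end{lemma}

For $\tau\in\mathbb N$, let $\Pend(\tau)$ be the set of deadlines greater than $\tau$ of events $y$ with $s(y)\le\tau$.

\begin{lemma}\label{lem:pend}
$\Pend(\tau)=\{d_2(z),d_5(z),d_6(z)\mid s(z)\le\tau<e(z)\}$.
In dimension at most $k$, this set has at most $3k$ elements.
\end{lemma}

\begin{proof}
The three listed deadlines of $z$ are at least $e(z)$, which gives one inclusion.
Conversely, let $s(y)\le\tau<d_i(y)$, so that $i\neq1$.
If $i\in\{5,6\}$ and $e(y)>\tau$, take $z=y$.
In all other cases $d_i(y)=e(z)=d_2(z)$ for an event $z$ that runs at some time at most $\tau$.
\end{proof}

Comparisons of deadlines determine precedence, since $x<y$ means $d_2(x)<d_1(y)$.
They also determine the neighbours of an event at its two endpoints.
For instance, $z$ is the upper neighbour of $x$ at $s(x)$ if and only if $z\ne x$ and $d_3(x)=d_2(z)$.
To recover the event order, write $u\lessdot v$ if one of the following holds:
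\begin{itemize}
\item $u$ is the upper neighbour of $v$ at time $s(v)$;
\item $v$ is the lower neighbour of $u$ at time $s(u)$;
\item $u$ and $v$ are the upper and lower neighbours of some event $z$ at time $e(z)$.
\end{itemize}

\begin{lemma}\label{lem:eo}
For concurrent events, $x\eo y$ holds if and only if there is a $\lessdot$-path from $x$ to $y$.
In dimension at most $k$, paths of length less than $k$ suffice.
\end{lemma}

\begin{proof}
The relation $\lessdot$ is contained in $\eo$.
By acyclicity, a path from $x$ to $y$ excludes $y\eo x$.

Conversely, let $x\eo y$.
Both events run at the finite time $\max(s(x),s(y))$.
So it suffices to show that $u\lessdot v$ whenever $u$ is the upper neighbour of $v$ at a finite time.
Let $\tau$ be the first such time.
If $\tau$ is $s(u)$ or $s(v)$, we are done.
Otherwise both events ran at time $\tau-1$ and were not neighbours.
Every event between them at that time ended at $\tau-1$.
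There is therefore exactly one such event, and the third clause applies.
\end{proof}

\subsection{Layers and marks}

It remains to encode the order $\lhd$ by unary information along $\prec$.

\begin{definition}[Layers and marks]
The \emph{layer} $\ell(p)$ of a port is the supremum of the lengths $m$ of sequences
\[ p=p_0\prec p_1\prec\dots\prec p_m \quad\text{with}\quad d(p_0)>d(p_1)>\dots>d(p_m). \]
Let $L_j$ be the set of ports of layer $j$, and $H_j$ the set of ports of layer at least $j$.
Let $M_j$ be the set of ports of $H_j$ whose successor in $(H_j,\lhd)$ exists and belongs to $L_j$.
Let $E$ be the set of ports $p$ such that no port $q\succ p$ has the same deadline.
\end{definition}

In dimension at most $k$, all layers are at most $3k$.
Indeed, if $\tau$ is the start of the event of $p_m$, then $d(p_0),\dots,d(p_{m-1})$ are distinct elements of $\Pend(\tau)$.
Whenever all layers are finite, the definition gives the following properties.
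\begin{enumerate}
\item[(L1)] If $q\prec p$ and $p\lhd q$, then $\ell(q)>\ell(p)$. In particular, $\prec$ and $\lhd$ agree on each $L_j$.
\item[(L2)] If $q\prec p$ and $d(q)=d(p)$, then $\ell(q)\ge\ell(p)$.
\item[(L3)] If $H_j$ is non-empty, its $\lhd$-least element lies in $L_j$.
\end{enumerate}
For (L3), note that layers decrease by exactly one at each step of a longest sequence.

Put $X_j=H_{j+1}\cap M_j$ and $Y_j=L_j\setminus M_j$.
When $H_j$ is listed in the order $\lhd$, the set $X_j$ marks the steps from $H_{j+1}$ to $L_j$.
The set $Y_j$ marks the steps from $L_j$ to $H_{j+1}$, and possibly the last element.

\begin{lemma}[Merging a layer]\label{lem:merge}
Suppose that all layers are finite.
For $p\in L_j$ and $q\in H_{j+1}$,
\begin{equation}\label{eq:merge}
p\lhd q\iff |\{r\in Y_j\mid r\prec p\}|\le|\{r\in X_j\mid r\lhd q\}|.
\end{equation}
\end{lemma}

\begin{proof}
By (L1), every $r\in H_j$ with $r\lhd p$ satisfies $r\prec p$.
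So the initial segment of $(H_j,\lhd)$ that ends at $p$ is finite.
It begins in $L_j$ by (L3), and it ends in $L_j$.
Hence $X_j$ and $Y_j$ have the same number $n$ of elements $r\lhd p$.
As the two orders agree on $L_j$, the left side of the inequality is $n$.

If $p\lhd q$, the right side is at least $n$.
If $q\lhd p$, consider the last element of $H_{j+1}$ before $p$ in the order $\lhd$.
It belongs to $X_j$ and is not counted on the right, so the right side is less than $n$.
\end{proof}

\subsection{Translation of FO formulas from pomsets to marked words}

\begin{definition}[Marked word]
The word $w_k(P)$ lists the events of $P$ in the order $\prec$.
The letter at $x$ records $\lambda(x)$ and membership in $S_P$ and $T_P$.
For each port of $x$, it also records membership in $E$, in $H_0,\dots,H_{3k+1}$ and in $M_0,\dots,M_{3k}$.
\end{definition}

This word is defined for every pomset, whatever its dimension.
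Call a relation on events or ports \emph{readable} if a single FO formula defines it in $w_k(P)$ for all $P$ of dimension at most $k$.
Such formulas may quantify over ports, since a port is a position together with one of six indices.
They can also say that a set of ports is infinite: it is non-empty and has no $\prec$-last element.

\begin{lemma}\label{lem:read}
The relations $\lhd$, $<$ and $\eo$ are readable.
Moreover, if $P$ has dimension at most $k$ and $Q$ is any pomset with $w_k(Q)=w_k(P)$, then the position-preserving bijection is an isomorphism from $Q$ to $P$.
\end{lemma}

\begin{proof}
We show by downward induction on $j$ that $\lhd$ is readable on $H_j$.
The set $H_{3k+1}$ is empty.
Assume the claim for $H_{j+1}$, and write $X=X_j$ and $Y=Y_j$.
On $L_j$ the order $\lhd$ equals $\prec$, so we only need to express the inequality in~\eqref{eq:merge}.

\emph{Step 1: a bounded counter.}
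The ports of $H_j$ with a given deadline are consecutive in $(H_j,\lhd)$, and their layers do not increase, by (L2).
Among them, only the last port of $H_{j+1}$ can be in $X$, and only the last port of $L_j$ can be in $Y$.
Thus each deadline occurs at most once in $X$ and at most once in $Y$.

Let $r$ be a port whose event starts at time $\tau$.
Let $X(r)$ and $Y(r)$ count the elements of $X$ and $Y$ that are $\preceq r$.
The ports with deadline less than $\tau$ are all $\prec r$.
They form a finite initial segment of $\lhd$, in which elements of $X$ and $Y$ alternate.
The other ports $\preceq r$ have their deadlines in $\{\tau\}\cup\Pend(\tau)$.
Lemma~\ref{lem:pend} now gives
\[ |X(r)-Y(r)|\le 3k+2. \]
By Lemma~\ref{lem:counter}, applied to the word of ports, each value of $X(r)-Y(r)$ can be tested in FO.

\emph{Step 2: the inequality.}
By induction, the set $B=\{r\in X\mid r\lhd q\}$ is FO-definable from $q$.
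If $B$ is empty, the inequality says that no element of $Y$ is $\prec p$.
If $B$ is infinite, the inequality holds.
Otherwise, let $r$ be the $\prec$-last element of $B$, and let $\tau$ be the start of its event.
Then $|B|=X(r)-c$, where $c$ counts the ports $r'\in X\setminus B$ with $r'\prec r$.
Each of them satisfies $r\lhd q\unlhd r'$, hence $d(r')>d(r)\ge\tau$.
Their deadlines are thus distinct elements of $\Pend(\tau)$, and $c\le3k$.
The inequality becomes
\[ |\{r'\in Y\mid r'\prec p\}|-Y(r)\;\le\;\bigl(X(r)-Y(r)\bigr)-c. \]
The right side takes boundedly many values, each of which can be tested in FO.
Up to sign, the left side is the number of elements of $Y$ in a $\prec$-interval delimited by $p$ and $r$.
FO can compare this number with any constant, which completes the induction.

\emph{Step 3: the pomset.}
We claim that $d(p)<d(q)$ if and only if the set $\{r\mid p\unlhd r\lhd q\}$ meets $E$ or is infinite.
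If $d(p)<d(q)$, this set contains all ports $r\succeq p$ with deadline $d(p)$, and these either have a last element or are infinite in number.
If $d(p)=d(q)$, it consists of ports $r\prec q$ with deadline $d(q)$, so it is finite and misses $E$.
If $d(p)>d(q)$, it is empty.
Comparisons of deadlines are therefore readable.
So are $<$ and $\lessdot$, and so is $\eo$ by Lemma~\ref{lem:eo}.

Finally, let $w_k(Q)=w_k(P)$.
Then $H_{3k+1}$ is empty in $Q$, so Lemma~\ref{lem:merge} applies to both pomsets.
By downward induction on $j$, they have the same order $\lhd$.
Neither the claim of Step~3 nor the first assertion of Lemma~\ref{lem:eo} depends on the dimension.
Hence they also have the same precedence and event order.
Labels and interfaces are recorded in the word.
\end{proof}

\begin{theorem}\label{thm:words}
For every $k$ and every FO formula $\varphi(\bar x)$ over pomsets, one can compute an FO formula $\varphi'(\bar x)$ over words such that, for every pomset $P$ and events $\bar x$,
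\[ w_k(P)\models\varphi'(\bar x)\iff P\text{ has dimension at most $k$ and }P\models\varphi(\bar x). \]
\end{theorem}

\begin{proof}
On an arbitrary word $w$, the formulas of Lemma~\ref{lem:read} define a structure $I(w)$ in the signature of pomsets.
Let $\varphi'$ state that $I(w)$ is a pomset of dimension at most $k$, that its order $\prec$ and its marks are those of $w$, and that it satisfies $\varphi$.

These conditions are first-order.
The order $\prec$ and the marks are FO-definable by Lemma~\ref{lem:fo3}.
The sets $\pre(x)$ are finite once $\prec$ is the order of the word.
For acyclicity of $\eo$, it suffices to forbid cycles of length three.
Indeed, on a shortest longer cycle, choose consecutive events $u\eo z\eo v$ with $\suc(z)$ largest for inclusion.
Then $u<v$ would give $z<v$, and $v<u$ would give $z<u$.
So $u\eo v$, which shortens the cycle.

If $P$ has dimension at most $k$, then $I(w_k(P))=P$.
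Conversely, if $w_k(P)$ satisfies $\varphi'$, then $I(w_k(P))$ is a pomset of dimension at most $k$ with the same marked word as $P$.
It coincides with $P$ by Lemma~\ref{lem:read}.
\end{proof}

\section{A Linear Temporal Logic on events}\label{sec:logic}

\subsection{Syntax and semantics}

Our logic has the usual Until along $\prec$, together with modalities that compare deadlines.
Capital letters $\Phi,\Psi$ stand for six-tuples of formulas.
We say that a port $(y,j)$ satisfies $\Phi=(\varphi_1,\dots,\varphi_6)$ if the event $y$ satisfies $\varphi_j$.
This is only a notation: port indices are part of the syntax, and every formula is evaluated at an event.

\begin{definition}[\EV]\label{def:logic}
For $a\in\Sigma$ and $1\le i\le6$, formulas are given by
\[ \varphi,\psi::=a\mid\mathsf{in}\mid\mathsf{out}\mid\neg\varphi\mid\varphi\wedge\psi\mid\varphi\U\psi\mid\mathsf{last}_i\mid\Diamond_i\Phi\mid\Phi\U_i\Psi. \]
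The atoms $a$, $\mathsf{in}$ and $\mathsf{out}$ hold at $x$ if $\lambda(x)=a$, $x\in S_P$ and $x\in T_P$, respectively.
With $p=(x,i)$, the modalities have the following meaning.
\begin{enumerate}
\item $P,x\models\varphi\U\psi$ if some $y\succ x$ satisfies $\psi$, and all $z$ with $x\prec z\prec y$ satisfy $\varphi$.
\item $P,x\models\mathsf{last}_i$ if no port $q\succ p$ has $d(q)=d(p)$.
\item $P,x\models\Diamond_i\Phi$ if some port $q\succ p$ with $d(q)<d(p)$ satisfies $\Phi$.
\item $P,x\models\Phi\U_i\Psi$ if some port $q\succ p$ with $p\lhd q$ satisfies $\Psi$, and every port $r$ with $p\lhd r\lhd q$ is such that $r\succ p$ and $r$ satisfies $\Phi$.
\end{enumerate}
We write $P\models\varphi$ if $\varphi$ holds at the source of $P$.
\end{definition}

The last modality is an Until along deadlines, which is blocked by the ports before $p$.
No clause evaluates a subformula at an older event.
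To make the absence of past precise, define the \emph{future} of $x$ as the sub-pomset induced by $\{z\mid z\not<x\}$, in which $x$ and the set of remaining events older than $x$ are distinguished.
It shows which events are already running when $x$ starts, but not when or in what order they started.

\begin{proposition}[Pure future]\label{prop:pure}
The truth of an \EV{} formula at $x$ depends only on the isomorphism type of the future of $x$.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}.

\subsection{Derived operators and examples}

Put $\mathsf F\varphi=\varphi\vee(\top\U\varphi)$ and $\mathsf G\varphi=\neg\mathsf F\neg\varphi$.
Let $[j\colon\varphi]$ be the tuple with $\varphi$ in place $j$ and $\bot$ elsewhere.
\begin{itemize}
\item \textbf{Overlap.} The formula $\Diamond_2[1\colon\varphi]$ says that a younger event satisfying $\varphi$ starts while the current one runs.
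Mutual exclusion of the $a$-events is expressed by $\mathsf G\neg(a\wedge\Diamond_2[1\colon a])$.
\item \textbf{Nesting.} The formula $\Diamond_2[2\colon\varphi]$ says that such an event both starts and ends while the current one runs.
Thus $\mathsf F\Diamond_2[2\colon\top]$ holds in the pomsets $P'_n$ of~\cite[Appendix~A]{CEL} and fails in the pomsets $P_n$.
These are the two families that EPTL cannot separate.
\end{itemize}

\section{Expressivity}\label{sec:expr}

We first check that the logic can compute the marked word.

\begin{proposition}\label{prop:marks}
Each of the sets $E$, $H_j$, $L_j$ and $M_j$ is defined, in every pomset, by a tuple of \EV{} formulas.
\end{proposition}

\begin{proof}
Apply Boolean connectives to tuples componentwise.
The tuple $(\mathsf{last}_i)_i$ defines $E$.
The sets $H_j$ and $L_j$ are defined by
\[ \mathsf H_0=(\top)_i,\qquad \mathsf H_{j+1}=(\Diamond_i\mathsf H_j)_i,\qquad \mathsf L_j=\mathsf H_j\wedge\neg\mathsf H_{j+1}. \]
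We claim that $M_j$ is defined by $\mathsf H_j\wedge\bigl((\neg\mathsf H_j)\U_i\mathsf L_j\bigr)_i$.
If a port satisfies this tuple, the witness of the Until is its successor in $(H_j,\lhd)$ and lies in $L_j$.

Conversely, let $p\in M_j$, and let $q\in L_j$ be its successor in $(H_j,\lhd)$.
Every port $r$ with $p\lhd r\unlhd q$ has layer at most $j$.
If such a port satisfied $r\prec p$, then $d(r)>d(p)$, and $p\in H_j$ would give $r\in H_{j+1}$.
So all these ports are $\succ p$, and $q$ witnesses the Until.
\end{proof}

The second half of this proof explains why no past modality is needed.
An event cannot ask an older event for the layer of a port.
But an older port that stands in the way always has a higher layer, so it is enough to see that it is there.

\begin{proposition}\label{prop:fo}
\EV{} is a finite event-based temporal logic, and each of its formulas is equivalent to an FO formula with three variables.
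\end{proposition}

\begin{proof}
Replace quantification over ports in Definition~\ref{def:logic} by quantification over events and a case distinction on the index.
Each clause then uses three event variables, unary predicates for its arguments, and Boolean combinations of equality and the relations of Lemma~\ref{lem:fo3}.
Their definitions can be substituted by permuting the three variable names.
The source is definable as the $\prec$-least event.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k$ and every FO sentence $\varphi$, one can compute an \EV{} formula $\psi$ such that, for every finite or infinite pomset $P$,
\[ P\models\psi\iff P\text{ has dimension at most $k$ and }P\models\varphi. \]
Consequently, over finite pomsets as well as over all pomsets, the following are equivalent for a language $L$ of bounded dimension:
\begin{enumerate}
\item $L$ is definable in FO;
\item $L$ is definable in \EV;
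\item $L$ is definable in FO with three variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi'$ be the sentence of Theorem~\ref{thm:words}.
By Theorem~\ref{thm:kamp}, it is equivalent at the first position to a formula built from letters, Boolean connectives and strict Until.
By Proposition~\ref{prop:marks}, each letter can be replaced by an \EV{} formula that holds exactly at the events carrying this letter in $w_k(P)$.
Strict Until on $w_k(P)$ is the modality $\U$, and the first position is the source.
This gives $\psi$, and the implication from 1 to~2.
Proposition~\ref{prop:fo} shows that 2 implies~3, and 3 trivially implies~1.
\end{proof}

\begin{remark}
Add a strict Since along $\prec$ to the logic.
With the second part of Theorem~\ref{thm:kamp}, the same proof translates every FO formula with one free variable into a temporal formula that is equivalent to it at every event of every pomset of dimension at most $k$.
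\end{remark}

\section{Conclusion and future work}

Kamp's theorem holds for pomsets of bounded dimension in the same form as for words: finitely many future modalities, evaluated at a single event, capture FO.
The same modalities serve all dimensions, for finite and infinite executions.

We have not tried to minimise these modalities, which are more elaborate than those of \LP.
It would be useful to know whether fewer than six deadlines suffice.
Our translation passes through Kamp's theorem and is non-elementary, and we have not determined how its size must grow with $k$ for a fixed sentence.

\begin{thebibliography}{99}
\bibitem{ABFF} A.~Amrane, H.~Bazille, U.~Fahrenberg and M.~Fortin. Logic and languages of higher-dimensional automata. In \emph{DLT 2024}, LNCS 14791, pages 51--67, 2024.
\bibitem{CEL} E.~Clement, E.~Erlich and J.~Ledent. Kamp theorem for pomset languages of higher dimensional automata. In \emph{CSL 2026}, LIPIcs 363, pages 43:1--43:22, 2026. arXiv:2410.12493.
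\bibitem{DG06} V.~Diekert and P.~Gastin. Pure future local temporal logics are expressively complete for Mazurkiewicz traces. \emph{Inf. Comput.}, 204(11):1597--1619, 2006.
\bibitem{DG08} V.~Diekert and P.~Gastin. First-order definable languages. In \emph{Logic and Automata: History and Perspectives}, pages 261--306. Amsterdam University Press, 2008.
\bibitem{ELZ} E.~Erlich, J.~Ledent and K.~Ziemia\'nski. Algebraic characterization of FO-definable languages of higher-dimensional automata. In \emph{CONCUR 2026}, LIPIcs 391, article 32, 2026. arXiv:2605.25253.
\bibitem{FJSZ} U.~Fahrenberg, C.~Johansen, G.~Struth and K.~Ziemia\'nski. Languages of higher-dimensional automata. \emph{Math. Struct. Comput. Sci.}, 31(5):575--613, 2021.
\bibitem{Gabbay} D.~Gabbay. Expressive functional completeness in tense logic. In \emph{Aspects of Philosophical Logic}, pages 91--117. Reidel, 1981.
\bibitem{GPSS} D.~Gabbay, A.~Pnueli, S.~Shelah and J.~Stavi. On the temporal analysis of fairness. In \emph{POPL 1980}, pages 163--173, 1980.
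\bibitem{HeathR} L.~S. Heath and A.~L. Rosenberg. Laying out graphs using queues. \emph{SIAM J. Comput.}, 21(5):927--958, 1992.
\bibitem{HR} Y.~Hirshfeld and A.~Rabinovich. Expressiveness of metric modalities for continuous time. \emph{Log. Methods Comput. Sci.}, 3(1), 2007.
\bibitem{Hodkinson} I.~Hodkinson. Finite H-dimension does not imply expressive completeness. \emph{J. Philos. Logic}, 23(5):535--573, 1994.
\bibitem{Kamp} J.~A.~W. Kamp. \emph{Tense Logic and the Theory of Linear Order}. PhD thesis, UCLA, 1968.
\bibitem{MP} R.~McNaughton and S.~Papert. \emph{Counter-Free Automata}. MIT Press, 1971.
\bibitem{Pratt} V.~R. Pratt. Modeling concurrency with geometry. In \emph{POPL 1991}, pages 311--322, 1991.
\bibitem{Rossman} B.~Rossman. On the constant-depth complexity of $k$-clique. In \emph{STOC 2008}, pages 721--730, 2008.
\end{thebibliography}

\appendix

\section{Discussion: What cannot be removed}\label{app:limits}

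\subsection{The events that are already running}

The future of $x$ includes the older events that still run when $x$ starts.
A finite logic on events cannot ignore them.

\begin{proposition}\label{prop:older}
Consider a finite event-based logic in which the truth of every formula at $x$ depends only on the sub-pomset induced by $\{y\mid y\succeq x\}$, with $x$ distinguished.
This logic is not expressively complete on finite pomsets of dimension at most $2$.
\end{proposition}

\begin{proof}
For $w\in\{0,1\}^n$, let $P_w$ consist of a chain $y_0<\dots<y_n$ and an event $z$ concurrent with the whole chain, with a single label and no interfaces.
Put $z$ above $y_0$, and above $y_i$ exactly when $w_i=1$.
Then $z$ is the source.

Let $h$ bound the quantifier ranks of the modalities.
There are finitely many FO types of rank $h$, so two distinct words $u,v$ of equal length have the same type.
An FO sentence $\varphi$ holds in $P_w$ exactly when $w$ begins with $u$.

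Let $\psi$ be any formula of the logic.
The truth of a subformula at $y_i$ is an FO property of a chain of $n-i+1$ equally labelled events.
So there is an $N$ such that, for each subformula, this truth value is the same whenever $n-i\ge N$.
We show by induction that each subformula has the same value at $z$ in $P_{u0^N}$ and in $P_{v0^N}$.
For a modality, list the events of each pomset as a word, recording the bits and the truth values of the arguments.
These values are constant on the factors $u$ and $v$, and the two words agree elsewhere.
The words therefore have the same type of rank $h$, with $z$ distinguished.
The pomset relations are quantifier-free definable in them, so the modality has the same value at $z$.
Hence $\psi$ is not equivalent to $\varphi$.
\end{proof}

\subsection{The bound on the dimension}

A pomset $P$ is \emph{subsumed} by $Q$ if, up to isomorphism, they have the same events, labels and interfaces, with ${<_Q}\subseteq{<_P}$ and ${\eo_P}\subseteq{\eo_Q}$.
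Languages of HDA are closed under subsumption~\cite{FJSZ}.

\begin{theorem}\label{thm:range}
Let $\mathcal C$ be a class of finite pomsets with empty interfaces, closed under induced sub-pomsets and under subsumption.
The following are equivalent:
\begin{enumerate}
\item $\mathcal C$ has bounded dimension;
\item \EV{} is expressively complete on $\mathcal C$;
\item some finite temporal logic, of any arity, is expressively complete on $\mathcal C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:fo}, it remains to show that 3 implies~1.
Suppose that the dimension is unbounded.
For some letter $a$, the class then contains all finite antichains labelled by $a$.
It thus contains every finite $a$-labelled pomset without interfaces, because such a pomset is subsumed by the antichain ordered by a linear extension of its event order.

For a graph $G$ on $\{1,\dots,n\}$, let $Q_G\in\mathcal C$ have an event $[i,i]$ for each vertex and an event $[i,j]$ for each edge with $i<j$.
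Precedence is that of the intervals, and concurrent events are ordered lexicographically.
The vertices are the events that are not concurrent with two comparable events.
Two vertices $u<v$ are adjacent exactly when some event is concurrent with both, and with no vertex before $u$ or after $v$.
So for each $c$, an FO sentence $\kappa_c$ holds in $Q_G$ exactly when $G$ has a clique of size $c$.

Now translate a finite temporal logic into FO by substituting the definitions of its modalities.
There is a constant $b$ such that every subformula of every translation has at most $b$ free variables.
The pomset $Q_G$ is induced in $Q_{K_n}$, which has at most $n^2$ events, and the presence of each edge event is an input bit of $G$.
With one gate for each subformula and assignment, and quantifiers guarded by these bits, a translated sentence is evaluated by circuits of constant depth and size $O(n^{2b+2})$.
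By~\cite{Rossman}, constant-depth circuits that detect cliques of size $c$ need size $\omega(n^{c/4})$.
Hence no formula of the logic is equivalent to $\kappa_{8b+8}$ on $\mathcal C$.
\end{proof}

\section{Omitted proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:counter}}

Consider the deterministic automaton that stores the difference in a state of $\{-K,\dots,K\}$ and enters a sink on leaving this range.
A word whose total difference is zero acts on states in the same way as its square.
For any other word $w$, the word $w^{2K+1}$ sends every state to the sink.
So the automaton is counter-free.
By the theorem of McNaughton and Papert~\cite{MP}, the finite words that lead from $0$ to $c$ form an FO-definable language.
Restrict the quantifiers of its defining sentence to the positions up to $r$.
\qed

\subsection{Proof of Lemma~\ref{lem:fo3}}

Binary relations definable with three variables are closed under Boolean operations, converse and composition.
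They include $\pre(x)\subseteq\pre(y)$ and $\suc(x)\subseteq\suc(y)$, and hence all comparisons between an endpoint of $x$ and an endpoint of $y$.
So they include the two relations ``$z$ runs at time $s(x)$'' and ``$z$ runs at time $e(x)$''.
If $R(x,z)$ is one of these, the corresponding upper neighbour $z$ of $x$ is defined by
\[ R(x,z)\wedge z\eo x\wedge\neg\exists y\,\bigl(R(x,y)\wedge z\eo y\wedge y\eo x\bigr). \]
Lower neighbours are symmetric, and the default value $z=x$ needs no further variable.
A comparison of deadlines is a composition of these relations, their converses and a comparison of endpoints.
\qed

\subsection{Proof of Proposition~\ref{prop:pure}}

The future of $x$ is obtained by deleting $\pre(x)$.
The endpoints from $s(x)$ onwards are the starts of the events $y\succeq x$ and the ends of all events of the future.
For $y\succeq x$, the set $\pre(y)$ contains all deleted events.
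For $z$ in the future, the set $\suc(z)$ contains none of them.
So the clauses of Section~\ref{sec:time} order these endpoints in the same way before and after the deletion.
Since the older events are distinguished, the future also determines which events run at each of these times.
It therefore determines, as endpoints, all deadlines of the events $y\succeq x$, and the deadlines $d_2,d_5,d_6$ of its older events.
It determines the future of each $y\succeq x$ as well.

We now argue by induction on the formula.
Subformulas are evaluated only at events $y\succeq x$, where their truth is determined.
The only clause that involves ports of older events is that of $\Phi\U_i\Psi$.
It requires that no port $r\prec p$ satisfies $p\lhd r\lhd q$, that is, $d(p)<d(r)\le d(q)$.
For ports of events older than $x$, this condition depends only on the set $\Pend(s(x)-1)$.
By Lemma~\ref{lem:pend}, that set consists of the deadlines $d_2,d_5,d_6$ of the older events of the future.
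\qed

\end{document}
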